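\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\quo}{quo}

\title{Critical Exponents Above Two are Rational\\ for Regular Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{critical exponent} of an infinite word is the least upper bound for the ratio of the length of a factor to its period. Schaeffer and Shallit proved that for $k$-automatic sequences it is rational or infinite, and computable. We determine what happens for $k$-regular sequences, which can take infinitely many values and for which even squarefreeness is undecidable. A finite critical exponent that is at least $2$ is always rational. Between $1$ and $2$, the critical exponents of $k$-regular integer sequences are exactly the left computably enumerable reals. For integer sequences of growth $o(x)$ every finite critical exponent is rational, and this fails for growth $O(x)$. For growth $O(\log x)$ the critical exponent is computable, and this fails for growth $O(\log^2 x)$. We also answer two questions left open by Schaeffer and Shallit: the supremum and the largest accumulation point of a context-free set of quotients are rational or infinite, and computable.
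\end{abstract}

\section{Introduction}

We regard a sequence $\ba=(a(x))_{x\ge0}$ of complex numbers as an infinite word, over an alphabet that may be infinite. A finite word $w$ has \emph{period} $p$, where $1\le p\le |w|$, if any two of its letters at distance $p$ are equal. Its \emph{exponent} is $|w|$ divided by its least period. The \emph{critical exponent} $c(\ba)\in[1,\infty]$ is the least upper bound for the exponents of the nonempty factors of $\ba$.

Fix an integer $k\ge2$. The \emph{kernel} of $\ba$ consists of the subsequences $(a(k^rx+t))_{x\ge 0}$ with $r\ge0$ and $0\le t<k^r$. The sequence is \emph{$k$-automatic} if its kernel is finite. It is \emph{$k$-regular}, in the sense of Allouche and Shallit \cite{AS}, if its kernel spans a vector space of finite dimension. Unbounded $k$-regular sequences arise naturally in the study of repetitions.

\begin{example}
The binary sum-of-digits sequence $0\,1\,1\,2\,1\,2\,2\,3\cdots$ is $2$-regular. It contains a square, and modulo $2$ it is the overlap-free Thue--Morse word. So its critical exponent is $2$.
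\end{example}

\begin{example}
The ruler sequence $0\,1\,0\,2\,0\,1\,0\,3\cdots$ is $2$-regular, and is the lexicographically least squarefree word over $\N$ \cite{GS}. Its prefix of length $2^{n+1}-1$ has period $2^n$. So its critical exponent is again $2$, but no factor attains it.
\end{example}

\begin{example}\label{ex:PR}
Pudwell and Rowland \cite{PR} showed that for many rationals $\alpha$, the lexicographically least word over $\N$ avoiding $\alpha$-powers is $k$-regular for some $k$, with logarithmic growth. For $\alpha=7/4$ one can take $k=50847$. They verified power-freeness by a procedure designed for morphisms of a particular form.
\end{example}

Krieger \cite{Krieger} proved that a fixed point of a uniform morphism has rational or infinite critical exponent. Schaeffer and Shallit \cite{SS} extended this to all $k$-automatic sequences and gave an algorithm. They build a finite automaton for the set of pairs (length, period), and then maximize a quotient over the language it accepts. The first step breaks down for $k$-regular sequences. Indeed, Krenn and Shallit \cite{KS} showed that no algorithm answers the question

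\medskip
\centerline{Given a $k$-regular sequence, does it contain a square?}
\medskip

\noindent One might therefore expect the critical exponent of a $k$-regular sequence to be subject to no arithmetic restriction at all.

We show that this expectation is right below $2$ and wrong above $2$. If $\ba$ is $k$-regular and $2\le c(\ba)<\infty$, then $c(\ba)$ is rational (Theorem~\ref{thm:main}). Call a real number \emph{left-c.e.} if it is the supremum of a computable sequence of rationals. Then the critical exponents of $k$-regular integer sequences form exactly the set
\[
\{\gamma\in[1,2]:\gamma\text{ is left-c.e.}\}\ \cup\ \{\gamma\in\mathbb{Q}:\gamma\ge2\}\ \cup\ \{\infty\}
\]
(Theorem~\ref{thm:spectrum}). Thus $\sqrt3$, $\pi/2$ and some noncomputable numbers occur, while $\sqrt5$ and $\pi$ do not.

For integer sequences we also find the growth rates at which the two halves of the Schaeffer--Shallit theorem stop being true. The critical exponent is rational or infinite whenever $a(x)=o(x)$, but not whenever $a(x)=O(x)$. There is an algorithm to compute it when $a(x)=O(\log x)$, which covers the three examples above (Theorem~\ref{thm:log}). There is none when $a(x)=O(\log^2x)$ (Theorem~\ref{thm:undec}).

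The positive results come from a structure theorem (Theorem~\ref{thm:structure}). Roughly, if a long factor occurs twice, then either the factor is polynomial on arithmetic progressions, or the distance between the occurrences has periodic base-$k$ digits, and so do the points where the agreement ends. Over finite alphabets, related statements are Moss\'e's recognizability theorem \cite{Mosse} and the rationality of the $k$-adic numbers attached to automorphisms \cite{CQY} and to automatic points \cite{Krawczyk} of substitution shifts. Our proof counts dimensions instead of states, and needs no primitivity.

Finally, Schaeffer and Shallit left open whether their theorem on suprema of quotients extends from regular to context-free languages. They also withdrew an earlier claim that the limit superior of the quotients of a regular language is rational or infinite, and computable. In Section~\ref{sec:cf}, which is independent of the rest of the paper, we prove both statements for all context-free languages.

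\section{Regular sequences and linear recurrences}

Until Section~\ref{sec:cf}, $\ba$ is a nonzero $k$-regular sequence. We call it \emph{sublinear} if it is integer-valued and $a(x)=o(x)$. An interval of positions $[u,w)$ consists of integers, and $T$ is the shift, $(Tf)(x)=f(x+1)$. We put $\Sigma_k=\{0,\dots,k-1\}$. The base-$k$ representation of $x$, most significant digit first, is $(x)_k$, and the value of a word $w$ is $[w]_k$.

We use the following standard facts \cite{AS,BR}. A sequence is $k$-regular if and only if $(x)_k\mapsto a(x)$, extended by zero to the other words, is a rational series. Rational series are effectively closed under sums, pointwise products and Cauchy products, and their equality is decidable. Regular sequences are effectively closed under interleaving. In algorithmic statements, sequences are given by linear representations.

Let $W$ be the complex span of the sequences
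\[
x\mapsto a(k^rx+t),\qquad r\ge0,\quad 0\le t<2k^r .
\]
It is spanned by the kernel and its image under $T$, so it has finite dimension $d\geq 1$. If $f\in W$ and $j\in\Sigma_k$, then $x\mapsto f(kx+j)$ is in $W$. So, if $\bv(x)$ is the column vector formed by a basis of $W$, there are matrices $M_j$ with $\bv(kx+j)=M_j\bv(x)$. For $t=\sum_{j<n}t_jk^j$ with $t_j\in\Sigma_k$, this gives
\begin{equation}\label{eq:rep}
\bv(hk^n+t)=M^{(n)}(t)\,\bv(h),\qquad M^{(n)}(t):=M_{t_0}M_{t_1}\cdots M_{t_{n-1}} .
\end{equation}
If $\ba$ is integer-valued, then the integer-valued members of $W$ span $W$, and they embed in $\Z^d$ by evaluation at $d$ suitable points. We then take a basis of this lattice, so that the $M_j$ are integer matrices.

An \emph{$n$-block} is an interval $[hk^n,(h+1)k^n)$. Let $E_n$ be the space of functions on $[0,k^n)$ spanned by the entries of $t\mapsto M^{(n)}(t)$. The essential point is that
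\[
\dim E_n\le d^2\quad\text{for all }n .
\]
Let $\mathcal B_n$ be the space of all $f:\N\to\C$ such that $t\mapsto f(hk^n+t)$ lies in $E_n$ for every $h$. It is stable under $T^{k^n}$, and it contains $W$ by \eqref{eq:rep}.

A two-sided sequence $b:\Z\to\C$ has \emph{order at most $R$} if $P(T)b=0$ for some nonzero polynomial $P$ of degree at most $R$. Such a sequence can be written uniquely as $\sum_\eta \pi_\eta(x)\eta^x$, with at most $R$ distinct numbers $\eta\ne0$ and nonzero polynomials $\pi_\eta$. We call these $\eta$ the \emph{roots} of $b$. A function has \emph{order at most $R$ on an interval} if it agrees there with such a sequence.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] Two-sided sequences of orders at most $R$ and $R'$ that agree at $R+R'$ consecutive integers are equal.
\item[(b)] If $f$ has order at most $N$ on each interval $[hN,(h+3)N)$ with $h_1\le h\le h_2$, then it has order at most $N$ on their union.
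\item[(c)] If $P\neq0$, $\deg P\le N$ and $(P(T)f)(x)=0$ for $0\le x<4N$, then $f$ has order at most $N$ on $[N,4N)$.
\end{itemize}
\end{lemma}

\begin{proof}
A recurrence whose first and last coefficients are nonzero can be run in both directions. Since $T$ is invertible on two-sided sequences, the difference of the sequences in (a) satisfies such a recurrence of degree at most $R+R'$. This proves (a). Part (b) follows, since consecutive intervals share $2N$ points. In (c), write $P=z^lP_1$ with $P_1(0)\ne0$. Then $P_1(T)f$ vanishes on $[l,4N+l)\supseteq[N,4N)$, and we extend $f$ from there by running $P_1$ in both directions.
\end{proof}

A linear recurrence sequence is $k$-regular only if its roots are roots of unity \cite{AS}. We need a version of this fact for finite intervals.

\begin{lemma}\label{lem:roots}
There are positive integers $q_0,H_0$, computable from $k$ and $d$, with the following property. Suppose $f\in W$ agrees, on an interval of length at least $H_0k^n$, with a two-sided sequence $b$ of order at most $k^n$. Then $(T^{q_0k^n}-1)^d\,b=0$. If $\ba$ is sublinear, then $b$ has period $q_0k^n$.
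\end{lemma}

\begin{proof}
Put $q_0=(k^{d^3})!$ and choose $s$ with $k^s>q_0$. Put $m=2s+d^2+3d$ and $H_0=2k^{m+d^3}$. Note that $k^m\ge d^3+d$ and $H_0\ge d+2$.

\medskip\noindent\emph{Step 1: reduction to order $d$.}
Let $N=k^n$. The interval contains $d+1$ consecutive $n$-blocks, with indices $h,\dots,h+d$ say. Choose a nontrivial relation $\sum_{j=0}^d\gamma_j\bv(h+j)=0$. By \eqref{eq:rep}, the sequence $\sum_j\gamma_jT^{jN}b$ vanishes on the $n$-block with index $h$. It has order at most $N$, so it vanishes everywhere. Hence, for each $t\in[0,N)$, the sequence $y\mapsto b(Ny+t)$ has order at most $d$. It also agrees with a member of $W$ on an interval of length $H_0$.

So it suffices to treat a sequence $b$ of order at most $d$ that agrees with some $f\in W$ on an interval $J$ of length $H_0$. We must show that $(T^{q_0}-1)^db=0$, and that $b$ has period $q_0$ in the sublinear case.

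\medskip\noindent\emph{Step 2: the roots.}
Let $\eta$ be a root of $b$, and let $0\le j\le d^3$. The part of $b$ belonging to the roots whose $k^j$-th power is $\eta^{k^j}$ is nonzero, so it is nonzero on some residue class $t$ modulo $k^j$. Then $b_j(y):=b(k^jy+t)$ has $\eta^{k^j}$ as a root. It has order at most $d$, and it agrees with a member of $W$ on an interval of length $2k^m$, hence on an $m$-block. After a translation, which does not change its roots, the restriction of $b_j$ to $[0,k^m)$ lies in $E_m$.

Any $d^2+1$ of the $b_j$ are therefore linearly dependent on $[0,k^m)$. A linear combination of them has order at most $d^3+d\le k^m$, so they are dependent on $\Z$. Thus the span of all the $b_j$ is spanned by at most $d^2$ of them, and together they have at most $d^3$ roots. It follows that $\eta^{k^j}=\eta^{k^{j'}}$ for some $0\le j<j'\le d^3$, and so $\eta^{q_0}=1$. As $b$ has order at most $d$, we get $(T^{q_0}-1)^db=0$.

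\medskip\noindent\emph{Step 3: the sublinear case.}
Suppose $b$ does not have period $q_0$. Choose an $m$-block in $J$, with index $h$. For some $t\in[0,q_0)$, the polynomial $\pi(y)=b(hk^m+t+q_0y)$ is nonconstant, of degree less than $d$. Write $f=\lambda\bv$ with $\lambda$ a row vector. For $0\le j\le m-2s$, equation \eqref{eq:rep} gives
\[
\pi(k^{s+j})=\lambda\,M^{(s)}(t)\,M_0^{\,j}\,M^{(s)}(q_0)\,M_0^{\,m-2s-j}\,\bv(h).
\]
As a sequence in $j$, the left side has order at most $d$ and has a root $k^l$ with $l\ge1$. For $d\le j\le m-2s-d$, the nilpotent part of $M_0$ contributes nothing to the right side. The right side is then a linear functional of $M^jXM^{-j}$, where $M$ is the invertible part of $M_0$ and $X$ is a fixed matrix. This is a sequence of order at most $d^2$ whose roots are quotients of nonzero eigenvalues of $M_0$. The range contains more than $d^2+d$ values of $j$. By Lemma~\ref{lem:basic}(a), $M_0$ has nonzero eigenvalues $\beta$ and $k^l\beta$.

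Since $M_0$ is an integer matrix, $\beta$ is a nonzero algebraic integer. Applying a Galois automorphism, we may assume that $|\beta|\ge1$. A left eigenvector gives a nonzero $g\in W$ with $g(kx)=k^l\beta\,g(x)$ for all $x$. Then $g(0)=0$, so $g(x)\ne0$ for some $x\ge1$, and $|g(k^jx)|\ge k^j|g(x)|$ for all $j$. But every member of $W$ is $o(x)$, a contradiction.
\end{proof}

\section{The structure of repeated factors}

We begin by showing that a space of small dimension overlaps few of its own translates, except in functions of low order.

\begin{lemma}\label{lem:shifts}
Let $F$ be a space of functions on $[0,5N)$ of dimension at most $e$, and let $S\ge0$ be an integer with $eS\le N$. There are at most $e^2$ integers $s\in[0,S]$ for which there exist $f_s,g_s\in F$ such that
\begin{itemize}
\item[(a)] $f_s(x)=g_s(x+s)$ for $0\le x<5N-s$, and
\item[(b)] $f_s$ does not have order at most $N$ on $[N,4N)$.
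\end{itemize}
\end{lemma}

\begin{proof}
Fix $f_s,g_s$ for each such $s$, and fix a basis of $F$. In the $\C(z)$-vector space $F\otimes\C(z)$, let $\mathcal R$ be the span of the vectors $\rho_s=f_s-z^sg_s$. Their coordinates are polynomials of degree at most $S$.

We claim that none of the $f_s$ lies in $\mathcal R$. Suppose one of them, say $f$, does. Choose a basis of $\mathcal R$ from among the $\rho_s$, and a nonzero maximal minor $P$ of its matrix. The coordinates of $f$ are constants, so Cramer's rule gives
\[
P(z)f=\sum_s Q_s(z)\,(f_s-z^sg_s),\qquad \deg P\le eS,\quad \deg Q_s\le(e-1)S,
\]
with polynomials $Q_s$. All powers of $z$ here are at most $eS\le N$. For $x\in[0,4N)$, apply the linear map that sends $z^lg$ to $g(x+l)$, for $g\in F$ and $l\le N$. By (a), the right side goes to $0$. So $(P(T)f)(x)=0$, and Lemma~\ref{lem:basic}(c) contradicts (b). This proves the claim.

Let $\phi$ be a $\C(z)$-linear map from $F\otimes\C(z)$ to a power of $\C(z)$, with kernel $\mathcal R$. The degree of a rational function is that of its numerator minus that of its denominator, and the degree of a nonzero vector is the largest degree of a coordinate. Nonzero vectors of distinct degrees are linearly independent over $\C$. So the nonzero vectors in $\phi(F)$ have at most $e$ distinct degrees. Since $\phi(f_s)=z^s\phi(g_s)\ne0$, each $s$ is a difference of two of these degrees.
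\end{proof}

From now on $e=11d^2$. Given $n$, put $N=k^n$. Call $o\in[0,N)$ \emph{exceptional} if there are $f,g\in\mathcal B_n$ such that $f(x)=g(x+o)$ for $0\le x<5N$, and $f$ does not have order at most $N$ on $[N,4N)$.

\begin{lemma}\label{lem:offsets}
For every $n$ there are at most $e^3$ exceptional values.
\end{lemma}

\begin{proof}
Put $S=\lfloor N/e\rfloor$, and cover $[0,N)$ by at most $e$ intervals $[o_0,o_0+S]$. For each of them, let $F$ consist of the restrictions to $[0,5N)$ of the functions $f+T^{o_0}g$ with $f,g\in\mathcal B_n$. These involve five $n$-blocks of $f$ and at most six of $g$, so $\dim F\le e$. If $o_0+s$ is exceptional, with witnesses $f,g$, then the restrictions of $f$ and $T^{o_0}g$ satisfy (a) and (b) of Lemma~\ref{lem:shifts}. So each interval contains at most $e^2$ exceptional values.
\end{proof}

A \emph{match} is a triple of integers $(i,\ell,p)$, with $i\ge0$ and $\ell,p\ge1$, such that
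\[
a(x)=a(x+p)\qquad\text{for } i\le x<i+\ell .
\]
This says that the factor of length $\ell+p$ at position $i$ has period $p$. Hence
\begin{equation}\label{eq:ce}
c(\ba)=1+\sup\{\ell/p:(i,\ell,p)\text{ is a match}\},
\end{equation}
where $\sup\emptyset=0$. The match is \emph{maximal} if $a(i+\ell)\ne a(i+\ell+p)$, and either $i=0$ or $a(i-1)\ne a(i-1+p)$.

\begin{theorem}\label{thm:structure}
There are positive integers $q,H$, computable from $k$ and $d$, such that for every match $(i,\ell,p)$ and every $n\ge0$ with $\ell\ge3Hk^n$, at least one of the following holds.
\begin{itemize}
\item[(i)] The number $qp$ is within $H$ of a multiple of $k^n$. If the match is maximal, so are $qi$ and $q\ell$.
\item[(ii)] On $[i+Hk^n,\ i+\ell-Hk^n)$, the sequence $\ba$ agrees with a two-sided sequence $b$ such that $(T^Q-1)^db=0$, where $1\le Q\le Hk^n$. If $\ba$ is sublinear, then $b$ has period $Q$.
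\end{itemize}
\end{theorem}

\begin{proof}
Put $C=e^5$, $q=(k^C)!$, $H=k^C(4q+q_0+H_0+6)$ and $N=k^n$. For $0\le r\le C$ define
\[
p_r=\lfloor p/k^r\rfloor,\qquad u_r=\lceil i/k^r\rceil,\qquad w_r=\lfloor (i+\ell)/k^r\rfloor .
\]
The hypothesis on $\ell$ gives $w_r-u_r\ge(H_0+6)N$. For $0\le t<k^r$ define
\[
f_{r,t}(y)=a(k^ry+t),\qquad g_{r,t}(y)=a\bigl(k^ry+t+(p\bmod k^r)\bigr).
\]
Both belong to $W$. If $x=k^ry+t$, then
\[
\delta_{r,t}(y):=f_{r,t}(y)-g_{r,t}(y+p_r)=a(x)-a(x+p).
\]
So $\delta_{r,t}$ vanishes on $[u_r,w_r)$.

\medskip\noindent\emph{Case 1: for some $r\le C$, the residue $o=p_r\bmod N$ is not exceptional.}
Suppose $[hN,(h+5)N)\subseteq[u_r,w_r)$. The functions $f=T^{hN}f_{r,t}$ and $g=T^{hN+p_r-o}g_{r,t}$ lie in $\mathcal B_n$, and $f(x)=g(x+o)$ on $[0,5N)$. Hence $f_{r,t}$ has order at most $N$ on $[(h+1)N,(h+4)N)$.

By Lemma~\ref{lem:basic}(b), $f_{r,t}$ agrees on $[u_r+2N,w_r-2N)$ with a sequence $b_t$ of order at most $N$. By Lemma~\ref{lem:roots}, $(T^{q_0N}-1)^db_t=0$, and $b_t$ has period $q_0N$ in the sublinear case. Define $b(k^ry+t)=b_t(y)$. Then $b$ agrees with $\ba$ on $[i+3k^rN,\ i+\ell-3k^rN)$, and (ii) holds with $Q=q_0k^rN$.

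\medskip\noindent\emph{Case 2: $p_r\bmod N$ is exceptional for every $r\le C$.}
Suppose first that the match is maximal. For exceptional $o$, let $F_o$ consist of the restrictions to $[0,N)$ of the functions $f-T^og$ with $f,g\in\mathcal B_n$. Then $\dim F_o\le3d^2$. Functions whose first nonzero values occur at distinct positions are linearly independent. So the first nonzero position of a member of $F_o$ takes at most $3d^2$ values, and the same is true of the last nonzero position.

Let $o=p_r\bmod N$. The restriction of $\delta_{r,t}$ to any $n$-block, translated to $[0,N)$, lies in $F_o$. For $t=(i+\ell)\bmod k^r$, maximality gives $\delta_{r,t}(w_r)\ne0$, while $\delta_{r,t}$ vanishes at the preceding $N$ points. So $w_r\bmod N$ is the first nonzero position of a member of $F_o$. If $i>0$, the choice $t=(i-1)\bmod k^r$ shows in the same way that $(u_r-1)\bmod N$ is a last nonzero position. If $i=0$, then $u_r=0$.

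By Lemma~\ref{lem:offsets}, the triple $(p_r,u_r,w_r)\bmod N$ therefore takes at most $e^3(3d^2+1)\,3d^2\le C$ values. So it is the same for two indices $0\le r<r'\le C$. Let $x$ be one of $p$, $i$, $i+\ell$, and let $x_r$ be the corresponding one of $p_r,u_r,w_r$. Then $k^{r'}(x_r-x_{r'})$ is a multiple of $N$, and
\[
\bigl|(k^{r'-r}-1)x-k^{r'}(x_r-x_{r'})\bigr|\le2k^C .
\]
Since $k^{r'-r}-1$ divides $q$, the number $qx$ is within $2qk^C$ of a multiple of $N$. Writing $\ell=(i+\ell)-i$ gives (i). If the match is not maximal, we apply the same argument to $p_r$ alone.
\end{proof}

\section{Application to the critical exponent}

When $c(\ba)$ is finite, every match extends to a maximal match with the same $p$. We now rule out alternative (ii) for the matches that matter. This is where the number $2$ enters: if $\ell>p$, the repeated factor overlaps its own copy, and this forces the polynomials to be constant.

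\begin{lemma}\label{lem:families}
Suppose $c(\ba)\le\Lambda$ for an integer $\Lambda$, and let $\epsilon>0$ be rational. There is an integer $K$, computable from $k,d,\Lambda,\epsilon$, with the following property. Let $(i,\ell,p)$ be a maximal match such that $\ell/p\ge1+\epsilon$, or such that $\ba$ is sublinear and $\ell/p\ge\epsilon$. Then for some $n\ge0$,
\begin{equation}\label{eq:family}
\ell=\frac{Ak^n+B}{q},\qquad p=\frac{A'k^n+B'}{q},\qquad i\bmod k^n=\frac{A''k^n+B''}{q},
\end{equation}
where the six coefficients are integers of absolute value at most $K$, and $A'\ge1$.
\end{lemma}

\begin{proof}
Choose an integer $G>\Lambda+2$ with $G\ge(d+2)(1+\epsilon)/\epsilon$. In both cases $p\le\ell/\epsilon$. If $\ell<GH$, take $n=0$, $A=q\ell$, $A'=qp$, and the other coefficients $0$. Otherwise choose $n$ with
\[
GHk^n\le\ell<GHk^{n+1},
\]
and apply Theorem~\ref{thm:structure}.

Suppose (ii) holds, and let $J$ be the interval named there. We claim that $b$ has period $Q$. This is given if $\ba$ is sublinear. If $\ell/p\ge1+\epsilon$, then the $x$ with $x,x+p\in J$ form an interval of length
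\[
\ell-p-2Hk^n\ \ge\ \frac{\epsilon\ell}{1+\epsilon}-2Hk^n\ \ge\ dHk^n\ \ge\ dQ .
\]
The sequence $T^pb-b$ vanishes there and has order at most $dQ$, so it is zero. Thus $b$ is bounded. It is also a polynomial on each residue class modulo $Q$, and the claim follows. Now $J$ carries a factor of $\ba$ with period $Q$ and length at least $(G-2)Q$. This contradicts $c(\ba)\le\Lambda<G-2$.

So (i) holds, and we obtain \eqref{eq:family} with $|B|,|B'|,|B''|\le H$. The other coefficients are bounded because $\ell/k^n<GHk$ and $p\le\ell/\epsilon$. Finally $p\ge\ell/\Lambda>H$, so $A'\ge1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\ba$ be a $k$-regular sequence of complex numbers.
\begin{itemize}
\item[(a)] If $c(\ba)\ge2$, then $c(\ba)$ is rational or infinite.
\item[(b)] If $\ba$ is integer-valued and $a(x)=o(x)$, then $c(\ba)$ is rational or infinite.
\end{itemize}
\end{theorem}

\begin{proof}
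Put $\theta=2$ in (a) and $\theta=1$ in (b). We may assume that $\theta<c(\ba)<\infty$. Let $X$ be the set of numbers $1+\ell/p$ over all maximal matches, so that $c(\ba)=\sup X$. By Lemma~\ref{lem:families}, for each $\epsilon>0$ the elements of $X$ that are at least $\theta+\epsilon$ lie in finitely many sequences
\[
\Bigl(1+\frac{Ak^n+B}{A'k^n+B'}\Bigr)_{n}\qquad(A'\ge1).
\]
Each of these has rational terms and the rational limit $1+A/A'$. So every point of the closure of $X$ that exceeds $\theta$ is rational, and $c(\ba)$ is such a point.
\end{proof}

Part (b) contains the rationality theorem of \cite{SS}, since an automatic sequence can be coded as a bounded $k$-regular integer sequence. The proof also covers three variants studied there. The number $\mathrm{ice}_1(\ba)$ is the supremum of the exponents of prefixes. The numbers $c_2(\ba)$ and $\mathrm{ice}_2(\ba)$ are the limits superior of length divided by period, as the period tends to infinity, over factors and over prefixes respectively.

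\begin{corollary}
Let $\ba$ be $k$-regular with $c(\ba)<\infty$. Each of $c_2(\ba)$, $\mathrm{ice}_1(\ba)$ and $\mathrm{ice}_2(\ba)$ is rational if it is at least $2$, or if $\ba$ is sublinear.
\end{corollary}

\begin{proof}
Each of them equals $1$ or lies in the closure of $X$.
\end{proof}

Below $2$, alternative (ii) does occur. The word $3\,4\,5\,6\,7\,0\,1\,2\,3\,4$ has period $8$, and this period is set by the \emph{values} of the letters. Values of a regular sequence can encode arbitrary Diophantine conditions, a device used in \cite{AS,KS}. We rely on the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: every computably enumerable set of tuples of natural numbers is a projection of the set of natural zeros of an integer polynomial.

\begin{theorem}\label{thm:spectrum}
A number $\gamma\in[1,\infty]$ is the critical exponent of a $k$-regular integer sequence if and only if it is infinite, or rational, or a left-c.e.\ number less than $2$. In each case the sequence can be chosen with $a(x)=O(x)$.
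\end{theorem}

\begin{proof}
The matches of a computable sequence can be enumerated, so a finite critical exponent is left-c.e. With Theorem~\ref{thm:main}, this proves necessity.

A constant sequence realizes $\infty$. To realize a rational $u/v\ge1$, take $a(x)=x\bmod v$ for $x<u$, and $a(x)=x$ for $x\ge u$.

Now let $\gamma\in(1,2)$ be left-c.e., and put $\theta=2/\gamma-1\in(0,1)$. The pairs $(y,z)\in\N^2$ with $y/(z+1)>\theta$ are computably enumerable. So there is an integer polynomial $P(y,z,x_1,\dots,x_r)$ that has a zero $(x_1,\dots,x_r)\in\N^r$ exactly for these pairs. Consider the words
\[
w=1\,0^y\,1\,0^z\,1\,0^{x_1}\cdots1\,0^{x_r}\,1 .
\]
They form a regular language in which no word is a proper prefix of another. Put
\[
\sigma=\sigma(w)=\frac{y}{z+1}+P(y,z,x_1,\dots,x_r)^2 .
\]
Then $\sigma>\theta$ for every $w$. Moreover $\inf\sigma=\theta$, even if $z+1$ is restricted to powers of $k$.

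Fix $s\geq 2$ with $2/(k^s-2)<\gamma-1$. For each $w$ and each $n\ge0$, put $N=k^n$ and $x_0=[w]_k\,k^sN$. The intervals $[x_0,x_0+k^sN)$ are pairwise disjoint. We call $[x_0,x_0+2N)$ a \emph{zone}, and define
\[
a(x_0+t)=(z+1)(t+\sigma N),\qquad a(x_0+N+t)=(z+1)\,t\qquad(0\le t<N).
\]
Outside the zones, put $a(x)=-x-1$.

The values in a zone are non-negative integers, bounded by $N$ times a polynomial in $|w|$. So $a(x)=O(x)$. A point $x$ lies in a zone exactly when $(x)_k=w\,0^{s-1}j\,v$ with $j\in\{0,1\}$ and $v\in\Sigma_k^*$. This factorization is unique, and
\[
a(x)=(z+1)[v]_k+(1-j)\bigl(y+(z+1)P^2\bigr)k^{|v|}.
\]
The numbers $y,z,x_1,\dots,x_r$ are rational series in $w$, and $[v]_k$ and $k^{|v|}$ are rational series in $v$. By the closure properties, $\ba$ is $k$-regular.

Consider a match $(i,\ell,p)$. Each negative letter occurs only once, so each of the two equal factors lies within a single zone. If the zones are different and the first has length $2N$, then $\ell\le2N$ and $p>(k^s-2)N$, so $1+\ell/p<\gamma$. Within one zone, a letter is repeated only if $\sigma N$ is an integer less than $N$. In that case $p=(1+\sigma)N$, and the largest possible $\ell$ is $(1-\sigma)N$, which gives $1+\ell/p=2/(1+\sigma)$. If $z+1$ is a power of $k$, then $\sigma N$ is an integer for large $n$. By \eqref{eq:ce}, $c(\ba)=2/(1+\theta)=\gamma$.
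\end{proof}

\section{Computing the critical exponent}

Lemma~\ref{lem:families} leaves only one thing unknown: for which $n$ a family \eqref{eq:family} actually occurs. For logarithmic growth we can decide this, using two known results.

The first goes back to Sch\"utzenberger \cite{Schutz}; we use the form given by Colcombet, Dou\'eneau-Tabot and Lopez \cite{CDL}. A $\Z$-rational series $\Phi$ with $\Phi(w)=O(|w|)$ is an integer linear combination of Cauchy products of two characteristic series of regular languages. Thus there are a morphism $\mu$ from $\Sigma_k^*$ to a finite monoid $\mathcal M$, and a map $\omega:\mathcal M^2\to\Z$, such that
\begin{equation}\label{eq:count}
\Phi(w)=\sum_{w=uv}\omega(\mu(u),\mu(v)).
\end{equation}
These can be found by exhaustive search, since equality of rational series is decidable.

The second is that the letter-count vectors of a regular language effectively form a semilinear set \cite{Parikh}, and that the semilinear sets are effectively those definable in Presburger arithmetic \cite{GiSp}.

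\begin{lemma}\label{lem:presburger}
Let $\ba$ be a $k$-regular integer sequence with $a(x)=O(\log x)$. Let $i_0,\ell,p$ be given rational linear combinations of $1,k^n,k^m$. Consider the pairs $(n,m)$, with $0\le n\le m$, such that $i_0\in\N$ and $(hk^m+i_0,\ell,p)$ is a match for some $h\ge0$. They form an effectively semilinear set.
\end{lemma}

\begin{proof}
Write $\Phi(w)=a([w]_k)$ in the form \eqref{eq:count}. The \emph{profile} of a word $w$ consists of $\mu(w)$ and the numbers $\chi_w(\alpha,\beta)$ of factorizations $w=uv$ with $\mu(u)=\alpha$ and $\mu(v)=\beta$. We have
\[
\Phi(ww')=\sum_{\alpha,\beta}\Bigl(\chi_w(\alpha,\beta)\,\omega(\alpha,\beta\mu(w'))+\chi_{w'}(\alpha,\beta)\,\omega(\mu(w)\alpha,\beta)\Bigr)-\omega(\mu(w),\mu(w')).
\]
So $\Phi(ww')$ is a Presburger-definable function of the two profiles.

For a regular language of tuples of words of equal length, the tuples of profiles form a semilinear set, jointly with any letter counts. To see this, annotate each position, on each track, with the images under $\mu$ of the prefix before it and the suffix starting at it. The annotated language is regular, and the profiles can be read from its letter counts.

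Compute $D$ such that $i_0+\ell+p<Dk^m$ whenever $n\le m$. The representations of $(h,h+1,\dots,h+D)$, padded to equal length, form a regular language. So their profiles form a semilinear set $\mathcal H$.

Let $\mathcal T$ be the set of tuples consisting of $n\le m$, integers $j,j'\in[0,D]$, and the profiles of words $v,v'\in\Sigma_k^m$, such that
\[
i_0\le jk^m+[v]_k<i_0+\ell,\qquad j'k^m+[v']_k=jk^m+[v]_k+p .
\]
For fixed $j,j'$, these are linear conditions on the four $m$-digit numbers $[v]_k$, $[v']_k$, $k^n-1$ and $k^m-1$. They define a regular language, in which $n$ and $m$ are letter counts. So $\mathcal T$ is semilinear. For the same reason, the conditions that $i_0\ge0$ and $\ell,p\ge1$ are integers define a semilinear set of pairs $(n,m)$.

Now $a((h+j)k^m+[v]_k)$ is a Presburger-definable function of the profiles of $h+j$ and $v$. A match exists if and only if there is an element of $\mathcal H$ such that, for every element of $\mathcal T$ with the given $(n,m)$, the values obtained from $(j,v)$ and from $(j',v')$ are equal. This is a Presburger formula in $(n,m)$.
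\end{proof}

\begin{theorem}\label{thm:log}
There is an algorithm that computes $c(\ba)$ for any given $k$-regular integer sequence with $a(x)=O(\log x)$. It is also decidable, for rational $\alpha>1$, whether $\ba$ has a factor of exponent at least $\alpha$.
\end{theorem}

\begin{proof}
We first decide whether $c(\ba)=\infty$. Let $p$ be the least period of a factor of exponent at least $3$, so that there is a match $(i,2p,p)$ at the start of this factor. We claim that
\begin{equation}\label{eq:period}
p=\frac{Ak^n+B}{q}\quad\text{with}\quad k^n\le p\quad\text{and}\quad |A|,|B|\le4qHk .
\end{equation}
If $p<3H$, take $n=0$. Otherwise choose $n$ with $3Hk^n\le p<3Hk^{n+1}$, and apply Theorem~\ref{thm:structure}. In alternative (ii), the interval has length at least $p+Q$ and carries a word with periods $p$ and $Q<p$. By the theorem of Fine and Wilf \cite{FW}, that word has period $\gcd(p,Q)$. It contains a full period of our factor, so the factor has period $\gcd(p,Q)<p$, which is impossible. Hence (i) holds, and this gives \eqref{eq:period}.

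For each pair $(A,B)$ allowed in \eqref{eq:period}, use Lemma~\ref{lem:presburger} to compute the set of $(n,m)$, with $n\le m$, such that $(hk^m,\,k^m,\,(Ak^n+B)/q)$ is a match for some $h$. If $m-n$ is unbounded on one of these semilinear sets, then $c(\ba)=\infty$ by \eqref{eq:ce}. Otherwise compute a common bound $\Delta\ge0$ for $m-n$. Every interval of length $\ell$ contains an $m$-block with $k^m>\ell/(2k)$. So a match whose $p$ satisfies \eqref{eq:period} has $\ell/p\le2k^{\Delta+1}$. Therefore $c(\ba)\le\Lambda:=1+2k^{\Delta+1}$.

Assume that we are in this finite case. By the growth condition some letter is repeated, so we can find a match. Let $\epsilon$ be its ratio $\ell/p$, and compute $K$ from Lemma~\ref{lem:families}. For each of the finitely many choices of coefficients in \eqref{eq:family}, apply Lemma~\ref{lem:presburger} with $m=n$. This gives the ultimately periodic set of $n$ for which the family yields a match.

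Every match found in this way has $1+\ell/p\le c(\ba)$, and every maximal match with $\ell/p\ge\epsilon$ is found. Within a family, $\ell/p$ is monotone in $n$ where $p>0$, and tends to $A/A'$. So we can compute its supremum over an ultimately periodic set, and decide whether it is attained. This gives $c(\ba)$, and tells us whether some factor has exponent $c(\ba)$. The last assertion of the theorem follows.
\end{proof}

In particular, squarefreeness and overlap-freeness are decidable for these sequences. One more logarithm is enough to destroy this, as the following sharpening of the theorem of Krenn and Shallit shows.

\begin{theorem}\label{thm:undec}
Among $k$-regular integer sequences with $a(x)=O(\log^2x)$, no algorithm distinguishes those that are squarefree from those that contain a cube. So their critical exponents, although rational or infinite, cannot be computed.
\end{theorem}

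\begin{proof}
It is undecidable whether a system $P_1=\dots=P_m=0$ of integer equations of degree at most $2$ has a solution in $\N^r$ \cite{Mat}. For $1\le j\le r$, let $\xi_j(h)$ count the occurrences of $10^j1$ in $(h)_k$. These sequences are $k$-regular and $O(\log h)$, and $\xi=(\xi_1,\dots,\xi_r)$ maps $\N$ onto $\N^r$.

If $h+1=k^\nu(kh'+j)$ with $0<j<k$, put $\tau(h)=k\nu+j$. This sequence is $k$-regular and $O(\log h)$. It is squarefree, because any two equal letters have a larger letter between them.

For $0\le j\le m$, let $\pt{j,y}$ denote the integer $(m+1)y+j$, and call $j$ its tag. Put
\[
Z=\pt{1,0}\cdots\pt{m,0},\qquad Y_h=\pt{1,P_1(\xi(h))}\cdots\pt{m,P_m(\xi(h))},\qquad
\ba=\prod_{h\ge0}Z\,Y_h\,Z\,\pt{0,\tau(h)} .
\]
This is an interleaving of $3m+1$ sequences that are $k$-regular and $O(\log^2h)$. If the system has a solution, then $\ba$ contains $ZZZ$.

Conversely, suppose $\ba$ contains a square. The square has no letter with tag $0$, since erasing the other letters would leave a square in $\tau$. So it lies inside some $ZY_hZ$, and the tags force its length to be $2m$. It then contains all of $Y_h$, and pairs each letter of $Y_h$ with a letter of $Z$. Hence $Y_h=Z$, and $\xi(h)$ is a solution.
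\end{proof}

\section{Context-free sets of quotients}\label{sec:cf}

As in \cite{SS}, a word $w$ over $\Sigma_k^2$ represents a pair of integers, and $\quo_k(w)$ is the first divided by the second. Let $L$ be a nonempty context-free language of such words, with no zero denominators. Closures and accumulation points of $\quo_k(L)$ are taken in $[0,\infty]$.

We may effectively delete leading letters $[0,0]$ from the words of $L$. We fix a grammar for $L$ in Greibach normal form, with start symbol $S$ and no useless nonterminals. For a finite or infinite word $w=w_1w_2\cdots$, put
\[
\pt w=\sum_j k^{-j}w_j\in[0,1]^2 .
\]
If $w_1\ne[0,0]$, then $\pt w$ has a coordinate that is at least $1/k$. So the ratio of the coordinates extends $\quo_k$ continuously to infinite words with nonzero first letter.

The next proof uses the monotonicity of quotients under pumping, which is the main tool of \cite{SS}. We apply it along an infinite branch of a derivation tree, where the pieces generated to the right of the branch have no effect.

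\begin{lemma}\label{lem:irr}
If a finite irrational number $\alpha$ lies in the closure of $\quo_k(L)$, then $\quo_k(L)$ has an accumulation point greater than $\alpha$.
\end{lemma}

\begin{proof}
Take words of $L$ whose quotients tend to $\alpha$. Their lengths tend to infinity. Along a subsequence, their leftmost derivations converge to an infinite leftmost derivation of an infinite word $\xi$, with $\quo_k(\xi)=\alpha$. By K\"onig's lemma its tree has an infinite branch, on which some nonterminal $A$ occurs infinitely often. So $\xi=xu_1u_2\cdots$, with $x$ and all $u_j$ nonempty, and
\[
S\Rightarrow^*xAz,\qquad A\Rightarrow^+u_jAv_j
\]
for suitable terminal words $z,v_j$. Every infinite word $xu_{j_1}u_{j_2}\cdots$ is a limit of words of $L$, so its quotient lies in the closure of $\quo_k(L)$.

We have $\pt{u\zeta}=(1-k^{-|u|})\pt{u^\omega}+k^{-|u|}\pt\zeta$ for nonempty $u$. Hence $\pt\xi$ is a convex combination of the points $\pt{xu_j^\omega}$, with all weights positive. The linear form $\phi(y,y')=y-\alpha y'$ vanishes at $\pt\xi$. It vanishes at no $\pt{xu_j^\omega}$, since these are nonzero rational vectors. So $\phi\pt{xu^\omega}>0$ for some $u=u_j$. Now
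\[
\pt{xu^mu_1u_2\cdots}=(1-k^{-m|u|})\pt{xu^\omega}+k^{-m|u|}\pt\xi .
\]
As $m$ grows, the quotients of these words increase strictly from $\alpha$ towards $\quo_k(xu^\omega)$. This limit is an accumulation point of the closure of $\quo_k(L)$, and hence of $\quo_k(L)$.
\end{proof}

For regular languages, part (a) of the next lemma is due to Rowland and Shallit \cite{RS}.

\begin{lemma}\label{lem:tests}
Given $L$ and a rational $\alpha\ge0$, one can decide
\begin{itemize}
\item[(a)] whether $\alpha$ is an accumulation point of $\quo_k(L)$;
\item[(b)] whether $\quo_k(L)$ has an accumulation point greater than $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\alpha=s/t$ with integers $s\ge0$ and $t\ge1$. Put $R=s+t$, $\phi(y,y')=ty-sy'$, and $\rho(x)=k^{|x|}\phi\pt x\in\Z$. For a letter $j$ we have $\rho(xj)=k\rho(x)+\rho(j)$ and $|\rho(j)|\le(k-1)R$. So once $\rho$ leaves $[-R,R]$, it stays outside on the same side. Hence the languages
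\[
\mathit{Near}=\{x:|\rho(x)|\le R\},\qquad \mathit{Above}=\{x:\rho(x)>R\}
\]
are regular, as are the languages defined by comparing $\quo_k$ with $\alpha$.

If $y$ is a finite or infinite extension of $x$, then $|k^{|x|}\phi\pt y-\rho(x)|\le R$. So an infinite word has quotient $\alpha$ if and only if all its prefixes are in $\mathit{Near}$. It has a larger quotient if and only if some prefix is in $\mathit{Above}$. Every extension of a word $x\in\mathit{Above}$ has quotient at least $\alpha+k^{-|x|}/t$.

(a) By compactness, $\alpha$ is an accumulation point if and only if infinitely many words of $\mathit{Near}$ are prefixes of words of $L$ with quotient different from $\alpha$. This asks whether a context-free language is infinite, which is decidable.

(b) We claim that there is no accumulation point greater than $\alpha$ if and only if
\begin{equation}\label{eq:cond}
\quo_k(xuwvz)=\quo_k(xwz)\quad\text{whenever }S\Rightarrow^*xAz,\ A\Rightarrow^+uAv,\ A\Rightarrow^*w,\ x\in\mathit{Above}.
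\end{equation}
If \eqref{eq:cond} fails, then $\quo_k(xu^jwv^jz)$ is a nonconstant rational function of $k^j$. It takes infinitely many values, all at least $\alpha+k^{-|x|}/t$, and these accumulate above $\alpha$.

Conversely, suppose \eqref{eq:cond} holds. An accumulation point above $\alpha$ would, by compactness, give a word $x_0\in\mathit{Above}$ such that the words of $L$ beginning with $x_0$ have infinitely many quotients. For each of these quotients take a shortest such word. After $|x_0|$ steps, its leftmost derivation reaches $x_0A_1\cdots A_m$, with $m$ bounded in terms of $|x_0|$. No path in the tree below any $A_j$ repeats a nonterminal, since \eqref{eq:cond} would let us shorten the word. So these words have bounded length, a contradiction. This proves the claim.

To decide \eqref{eq:cond}, put bars on the letters of $u$ and $v$. The resulting words $x\bar uw\bar vz$ form an effectively context-free language $L'$. The numerators and denominators of $xuwvz$ and of $xwz$ are rational series in the barred word. After cross-multiplying, \eqref{eq:cond} says that a certain rational series vanishes on $L'$. This is decided by a standard method (compare \cite{MOS}). Fix a matrix representation of the series. For each nonterminal of a grammar for $L'$, compute the linear span of the matrices of the words it generates, by applying the productions until no dimension increases. Then test the series on the span for the start symbol.
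\end{proof}

\begin{theorem}\label{thm:cf}
If $L$ is context-free, then $\sup\quo_k(L)$ is rational or infinite, and can be computed from a grammar for $L$. If $\quo_k(L)$ is infinite, the same holds for its largest accumulation point.
\end{theorem}

\begin{proof}
Both numbers lie in the closure of $\quo_k(L)$ and have no accumulation point above them. So they are rational or infinite, by Lemma~\ref{lem:irr}. They are infinite if and only if infinitely many prefixes of words of $L$ have only zeros in the second coordinate, which is decidable.

Otherwise we search through the rationals $\alpha$. The supremum is the $\alpha$ such that no word of $L$ has a larger quotient, and $\alpha$ is either attained or an accumulation point. The largest accumulation point is the $\alpha$ for which test (a) of Lemma~\ref{lem:tests} succeeds and test (b) fails. All these conditions are decidable.
\end{proof}

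\section{Open problems}

Regular sequences can also be defined in the Fibonacci numeration system and in other Pisot systems. We do not know whether a finite critical exponent greater than $2$ must then lie in the number field of the system. The constants in Theorem~\ref{thm:structure} are very large, and we have not determined the complexity of the problem solved in Theorem~\ref{thm:log}. We also do not know whether Theorem~\ref{thm:cf} holds for multiple context-free languages. The question on morphic sequences raised in \cite{SS} is not treated here.

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, The ring of $k$-regular sequences, \emph{Theoret. Comput. Sci.} 98 (1992), 163--197.

\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.

\bibitem{CDL} T. Colcombet, G. Dou\'eneau-Tabot and A. Lopez, $\Z$-polyregular functions, in \emph{Proc. LICS 2023}; arXiv:2207.07450.

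\bibitem{CQY} E. M. Coven, A. Quas and R. Yassawi, Computing automorphism groups of shifts using atypical equivalence classes, \emph{Discrete Analysis} (2016); arXiv:1505.02482.

\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{GiSp} S. Ginsburg and E. H. Spanier, Semigroups, Presburger formulas, and languages, \emph{Pacific J. Math.} 16 (1966), 285--296.

\bibitem{GS} M. Guay-Paquet and J. Shallit, Avoiding squares and overlaps over the natural numbers, \emph{Discrete Math.} 309 (2009), 6245--6254.

\bibitem{Krawczyk} E. Krawczyk, Quasi-fixed points of substitutive systems, arXiv:2412.01974.

\bibitem{KS} D. Krenn and J. Shallit, Decidability and $k$-regular sequences, \emph{Theoret. Comput. Sci.} 907 (2022), 34--44.

\bibitem{Krieger} D. Krieger, On critical exponents in fixed points of non-erasing morphisms, \emph{Theoret. Comput. Sci.} 376 (2007), 70--88.

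\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mosse} B. Moss\'e, Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution, \emph{Theoret. Comput. Sci.} 99 (1992), 327--334.

\bibitem{MOS} M. M\"uller-Olm and H. Seidl, Precise interprocedural analysis through linear algebra, in \emph{Proc. POPL 2004}, 330--341.

\bibitem{Parikh} R. J. Parikh, On context-free languages, \emph{J. ACM} 13 (1966), 570--581.

\bibitem{PR} L. Pudwell and E. Rowland, Avoiding fractional powers over the natural numbers, \emph{Electron. J. Combin.} 25 (2018), \#P2.27.

\bibitem{RS} E. Rowland and J. Shallit, Automatic sets of rational numbers, \emph{Internat. J. Found. Comput. Sci.} 26 (2015), 343--365.

\bibitem{SS} L. Schaeffer and J. Shallit, The critical exponent is computable for automatic sequences, \emph{Internat. J. Found. Comput. Sci.} 23 (2012), 1611--1626; arXiv:1104.2303.

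\bibitem{Schutz} M.-P. Sch\"utzenberger, Finite counting automata, \emph{Inform. Control} 5 (1962), 91--107.

\end{thebibliography}
\end{document}
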